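\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}
\newtheorem*{notations}{Standing notations}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fl}{\mathrm{fl}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\chr}{char}

\title{Generic division algebras and some rationality problems
in countably many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
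\footnotetext{\textit{2020 Mathematics Subject Classification}.
12F20, 13A50, 14E08, 16R30.}
\footnotetext{\textit{Keywords and phrases}. Rationality problem, generic
division algebras, Noether's problem, algebraic tori, retract rationality.}}

\begin{abstract}
Call a finitely generated extension $L/k$ $\omega$-rational if
$L(t_1,t_2,\ldots)$ is purely transcendental over $k$. This property lies
between stable rationality and retract rationality. We prove that, over any
field, the center of the generic division algebra of degree $n$ on countably
many generic matrices is purely transcendental whenever $n$ is divisible neither
by $8$ nor by the square of an odd prime. In particular this holds in every prime
degree. We classify the function fields of algebraic tori up to the adjunction of
countably many variables; for these fields $\omega$-rationality coincides with
retract rationality. As applications, Noether's problem in countably many
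variables has an affirmative answer over $\C$ for all abelian-by-cyclic groups and
all solvable groups with abelian Sylow subgroups, and over $\Q$ for Swan's group
$C_{47}$. The corresponding open problems in finitely many variables are not
solved here.
\end{abstract}

\section{Introduction}

Let $L$ be a finitely generated extension of a field $k$. One says that $L$ is
$k$-rational if it is purely transcendental over $k$, and stably $k$-rational if
$L(t_1,\ldots,t_m)$ is $k$-rational for some $m$. When $k$ is infinite, $L$ is
called retract $k$-rational if it is the quotient field of a finitely generated
$k$-algebra which is a retract of a localized polynomial ring
$k[s_1,\ldots,s_n][1/f]$ \cite{Sa2}. See \cite{CTS3} for a survey of these notions.

Several classical fields of invariants are known to be retract rational, while
their stable rationality either fails or is still undecided. The centers of
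the generic division algebras of prime degree are the best known instance. In this
paper we study what happens to such fields when the number of auxiliary variables
is allowed to be countably infinite.

\begin{defn}\label{d1.1}
Write $L_\infty=L(t_1,t_2,\ldots)$ for the rational function field over $L$ in a
countably infinite set of variables. Two finitely generated extensions $L$, $L'$
of $k$ are called \emph{$\omega$-isomorphic} over $k$ if $L_\infty$ and
$L'_\infty$ are $k$-isomorphic. We call $L$ \emph{$\omega$-rational} over $k$ if
it is $\omega$-isomorphic to $k$, i.e.\ if $L_\infty$ is purely transcendental
over $k$.
\end{defn}

\begin{prop}\label{p1.2}
{\rm (1)} A stably $k$-rational field is $\omega$-rational over $k$.

{\rm (2)} If $k\subset F\subset L$ and $L$ is $\omega$-rational over $F$, then $L$
and $F$ are $\omega$-isomorphic over $k$.

{\rm (3)} If $L_1$ and $L_2$ are $\omega$-rational over $k$, so is their free
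composite.

{\rm (4)} If $k$ is infinite and $L$ is $\omega$-rational over $k$, then $L$ is
retract $k$-rational.
\end{prop}

The question which guides this paper is the converse of (4).

\begin{question}
Which retract $k$-rational fields are $\omega$-rational over $k$?
\end{question}

It is suggested by a theorem of Edwards in topology, according to which the
product of a compact absolute retract with the Hilbert cube is again the Hilbert
cube (see \cite{Ch}). In the first two examples below, the field $L_\infty$ is
itself a familiar field of invariants.

\begin{example}\label{e1.3}
Let $Z_{n,m}$ be the center of the generic division algebra over $k$ generated by
$m$ generic $n\times n$ matrices, where $2\le m\le\infty$. It is the field of
rational invariants of $m$ matrices under simultaneous conjugation. Put
$Z_n=Z_{n,2}$. Procesi \cite{Pr} showed that $Z_{n,m+1}$ is rational over
$Z_{n,m}$ of transcendence degree $n^2$. Hence
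\[
Z_{n,\infty}\simeq (Z_n)_\infty .
\]
Whether these centers are purely transcendental has been asked since
\cite{Pr}. The main affirmative results are collected in the next theorem.
\end{example}

\begin{theorem}\label{t1.4}
{\rm (1) (Procesi \cite{Pr}, Formanek \cite{Fo1,Fo2})} For $n\le 4$, $Z_n$ is
rational over any field $k$.

{\rm (2) (Bessenrodt and Le Bruyn \cite{BL}, Katsylo \cite{Kat}, Schofield
\cite{Sc})} For $k=\C$, $Z_n$ is stably rational if $n$ divides $420$.

{\rm (3) (Saltman \cite{Sa2}; see also \cite{CTS2})} For $k$ infinite and $p$
prime, $Z_p$ is retract $k$-rational.
\end{theorem}

Rationality in degree $5$ was obtained very recently by Belmans \cite{Be}. As far
as we know, stable rationality is undecided for every prime $p\ge 11$.

\begin{example}\label{e1.5}
Let $G$ be a finite group and $k(G)=k(x_g:g\in G)^G$, where $h\cdot x_g=x_{hg}$.
Noether's problem is the question of the $k$-rationality of $k(G)$. By Lemma
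\ref{l3.1} below,
\[
k(G)_\infty\simeq k(x_{g,i}:g\in G,\ i\ge 1)^G,\qquad h\cdot x_{g,i}=x_{hg,i}.
\]
So the $\omega$-rationality of $k(G)$ is Noether's problem for a free permutation
action on countably many variables. For infinite $k$, the retract rationality of
$k(G)$ is equivalent to the existence of a generic $G$-Galois extension
\cite{Sa1,Sa2}.

The field $\Q(C_{47})$ is not stably rational \cite{Sw,Le}; the obstruction is an
ideal class of a cyclotomic field. Class groups intervene over $\C$ as well. If
$G$ has an abelian normal subgroup with cyclic quotient of order $m$, then $\C(G)$
is rational provided that $\Z[\zeta_m]$ has class number one \cite{Ka1}, and it is
not known whether this proviso can be dropped.
\end{example}

\begin{theorem}[Saltman \cite{Sa1,Sa2}]\label{t1.6}
Let $k$ be an infinite field.

{\rm (1)} Let $G$ be abelian with $\chr k\nmid |G|$, and let $2^e$ be the exponent
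of its $2$-Sylow subgroup. Then $k(G)$ is retract $k$-rational if and only if
$k(\zeta_{2^e})/k$ is cyclic.

{\rm (2)} If $k(N\rtimes H)$ is retract $k$-rational, so is $k(H)$.
\end{theorem}

\begin{example}\label{e1.7}
Let $G$ act on a field $K$ with $K^G=k$, and let $M$ be a $G$-lattice. Then $G$
acts on the quotient field $K(M)$ of the group algebra $K[M]$. This is a purely
quasi-monomial action in the sense of Hoshi, Kang and Kitayama \cite{HKK}, who ask
when $K(M)^G$ is $k$-rational and settle the case of rank $2$. For $K=k$ one gets
the purely monomial actions. If $G$ is faithful on $K$, then $K(M)^G$ is the
function field of the $k$-torus with character lattice $M$. Its stable isomorphism
class is governed by the flabby class $[M]^{\fl}$, which is recalled in Section 3.
\end{example}

Our first main result concerns Example \ref{e1.3}.

\begin{theorem}\label{t1.8}
Let $k$ be any field, and let $n$ be a positive integer divisible neither by $8$
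nor by the square of an odd prime. Then $Z_{n,\infty}$ is purely transcendental
over $k$. In particular, this is true whenever $n$ is a prime.
\end{theorem}

It is deduced from the second main result, the classification of algebraic tori up
to $\omega$-isomorphism.

\begin{theorem}\label{t1.9}
Let $K/k$ be a finite Galois extension with group $G$, and let $M$, $M'$ be
$G$-lattices.

{\rm (1)} $K(M)^G$ and $K(M')^G$ are $\omega$-isomorphic over $k$ if and only if
$[M']^{\fl}=[M]^{\fl}+[I]$ for some invertible $G$-lattice $I$.

{\rm (2)} $K(M)^G$ is $\omega$-rational over $k$ if and only if $[M]^{\fl}$ is
invertible. For infinite $k$, this holds if and only if $K(M)^G$ is retract
$k$-rational.
\end{theorem}

Here are the applications to Examples \ref{e1.5} and \ref{e1.7}.

\begin{theorem}\label{t1.10}
Let $G$ be a finite group with $\chr k\nmid |G|$, and let $2^e$ be the exponent of
a $2$-Sylow subgroup of $G$. The field $k(x_{g,i}:g\in G,\ i\ge 1)^G$ is purely
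transcendental over $k$ in each of the following situations:
\begin{enumerate}
\item[{\rm (i)}] $G$ is solvable, its Sylow subgroups are abelian, and
$k(\zeta_{2^e})/k$ is cyclic;
\item[{\rm (ii)}] $k$ is algebraically closed, and $G$ has an abelian normal
subgroup with cyclic quotient.
\end{enumerate}
If $G$ is abelian and $k$ is infinite, this field is purely transcendental over
$k$ if and only if there is a generic $G$-Galois extension over $k$.
\end{theorem}

Thus $\Q(C_{47})$ is $\omega$-rational without being stably rational, whereas
$\Q(C_8)$ is not $\omega$-rational.

\begin{theorem}\label{t1.11}
{\rm (1)} Let $G$ act faithfully on $K(M)$ and on $K(M')$ by purely quasi-monomial
$k$-automorphisms, with the same action on $K$. If $M'$ is isomorphic to a
sublattice of $M$ of finite index prime to $|G|$, then $K(M)^G$ and $K(M')^G$ are
$\omega$-isomorphic over $k$.

{\rm (2)} Suppose that $\chr k\nmid |G|$ and that all Sylow subgroups of $G$ are
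cyclic, the $2$-Sylow subgroups having order $2^e$. Let $M$ be any faithful
$G$-lattice. Then $k(M)^G$ is $\omega$-rational over $k$ if and only if
$k(\zeta_{2^e})/k$ is cyclic.
\end{theorem}

We should be explicit about what is borrowed and what is not achieved. The theory
of flabby classes is due to Endo and Miyata, Voskresenskii, and
Colliot-Th\'el\`ene and Sansuc. Verifying invertibility on Sylow subgroups is the
standard way to prove retract rationality; see \cite{Sa2,CTS2,BL} for $Z_p$ and
\cite{Ka2} for groups with cyclic Sylow subgroups. The device which upgrades this
to pure transcendence is Eilenberg's swindle, familiar from the theory of
projective modules \cite{Ba}, and with it the proofs are short. It needs
infinitely many variables in an essential way. We do not decide whether $Z_p$, or
$\C(G)$ for metacyclic $G$, is stably rational, and we do not answer the Question
in general. Our results do show that an obstruction to the stable rationality of
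these fields cannot be an invariant of $L_\infty$.

The paper is arranged in the following way. Proposition \ref{p1.2} is proved in
Section 2. Section 3 recalls the facts on lattices that we use. Theorem \ref{t1.9}
is proved in Section 4, together with a cancellation law. Theorems \ref{t1.10} and
\ref{t1.11} are derived in Section 5, and Theorem \ref{t1.8} in Section 6.

\begin{notations}
The letter $G$ stands for a finite group. A $G$-lattice is a $\Z[G]$-module which
is free of finite rank over $\Z$. We write $C_n$ and $S_n$ for the cyclic and
symmetric groups, and $\zeta_n$ for a primitive $n$-th root of unity. For a vector
space $V$ over $K$, $K(V)$ is the quotient field of its symmetric algebra. Two
extensions of $k$ are stably isomorphic if they become $k$-isomorphic after
finitely many variables are adjoined to each.
\end{notations}

\section{Proof of Proposition \ref{p1.2}}

\begin{proof}[Proof of Proposition \ref{p1.2}]
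(1) We have $L(t_1,\ldots,t_m)_\infty\simeq L_\infty$. So stably isomorphic fields
are $\omega$-isomorphic.

(2) An $F$-isomorphism $L_\infty\simeq F_\infty$ is also a $k$-isomorphism.

(3) Each $L_i$ lies in a purely transcendental extension of $k$, so it is regular
over $k$ and the free composite $L_1L_2$ is defined. Extend scalars from $k$ to
$L_1$ in an isomorphism $(L_2)_\infty\simeq k_\infty$ and take quotient fields. We
obtain $(L_1L_2)_\infty\simeq (L_1)_\infty\simeq k_\infty$.

(4) Write $L(t_1,t_2,\ldots)=k(s_1,s_2,\ldots)$ with the $s_i$ algebraically
independent. Since $L$ is finitely generated, there are $n$ and $m$ such that
\begin{equation}\label{eq2.1}
L\subset k(s_1,\ldots,s_n)\subset L(t_1,\ldots,t_m).
\end{equation}
Abbreviate these two finite sets of variables by $s$ and $t$. Let $A_0$ be a
finitely generated $k$-algebra with quotient field $L$. Choose non-zero
$f\in k[s]$ and $g\in A_0[t]$ with
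\[
A_0\subset k[s][1/f]\subset A_0[t][1/g].
\]
As $k$ is infinite, $g(a)\ne 0$ for some $a\in k^m$. Put $A=A_0[1/g(a)]$. The
substitution $t\mapsto a$ gives a $k$-algebra map $\psi:k[s][1/f]\to A$ which is
the identity on $A_0$. Write $g(a)=f_1/f^j$ with $f_1\in k[s]$. Then
$\psi(f_1)=g(a)\psi(f)^j$ is a unit of $A$, so $\psi$ extends to
$k[s][1/(ff_1)]$. This ring contains $A$, and $\psi$ is a retraction onto $A$.
\end{proof}

\begin{remark}
The inclusions \eqref{eq2.1} say that an $\omega$-rational field has a unirational
parametrization whose generic fiber is again unirational. Retract rationality
provides only a parametrization whose generic fiber has a rational point. We see
no way of passing from the second property to the first in general.
\end{remark}

\section{Flabby lattices}

\begin{lemma}[no-name lemma; see \cite{Le,CTS3}]\label{l3.1}
Let $G$ act faithfully on a field $K$, and semi-linearly on a $K$-vector space $V$
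of dimension $r$. Then $K(V)^G$ is rational over $K^G$ of transcendence degree $r$.
\end{lemma}

A \emph{permutation module} is a $\Z[G]$-module, possibly of infinite rank, having
a $\Z$-basis permuted by $G$. It is a direct sum of modules $\Z[G/G_i]$. A lattice
is \emph{invertible} if it is a direct summand of a permutation lattice. A lattice
$F$ is \emph{flabby} if $\Ext^1_{\Z[G]}(F,P)=0$ for every permutation lattice $P$.
Invertible lattices are flabby.

Write $[F]=[F']$ if $F\oplus P\simeq F'\oplus P'$ for some permutation lattices
$P$, $P'$. These classes form a monoid under direct sum. We call $[F]$ invertible
if $F$ is invertible; this does not depend on the representative.

\begin{theorem}[\cite{EM,Vo,CTS1,Sa2}]\label{t3.2}
{\rm (1)} Every $G$-lattice $M$ fits into an exact sequence $0\to M\to P\to F\to 0$
with $P$ a permutation lattice and $F$ a flabby lattice. The class
$[M]^{\fl}:=[F]$ depends only on $M$. It is additive in $M$ and compatible with
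restriction to subgroups.

{\rm (2)} Let $G=\Gal(K/k)$. Then $K(M)^G$ and $K(M')^G$ are stably isomorphic over
$k$ if and only if $[M]^{\fl}=[M']^{\fl}$. For infinite $k$, $K(M)^G$ is retract
$k$-rational if and only if $[M]^{\fl}$ is invertible.

{\rm (3)} A $G$-lattice is invertible if and only if its restriction to each Sylow
subgroup is invertible.

{\rm (4)} If the Sylow subgroups of $G$ are cyclic, every flabby $G$-lattice is
invertible.
\end{theorem}

Note that if $I\oplus J$ is a permutation lattice, then $[J]^{\fl}=[I]$. The next
lemma is a well-known variant of Schanuel's lemma.

\begin{lemma}\label{l3.3}
Let $M'\subset M$ be $G$-lattices such that $M/M'$ is finite of order prime to
$|G|$. Then $[M']^{\fl}=[M]^{\fl}+[I]$ for some invertible lattice $I$.
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to Q'\to Q\to M/M'\to 0$ with $Q$ free of finite rank
over $\Z[G]$. The module $M/M'$ is cohomologically trivial. Hence so is the
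lattice $Q'$, and $Q'$ is projective \cite[Chapter IX]{Se}. The fiber product $X$
of $M$ and $Q$ over $M/M'$ occurs in two exact sequences
\[
0\to M'\to X\to Q\to 0,\qquad 0\to Q'\to X\to M\to 0.
\]
The first splits because $Q$ is free. The second splits because
$\Ext^1_{\Z[G]}(M,\Z[G])=0$ for every lattice $M$. Thus
$M'\oplus Q\simeq M\oplus Q'$. Take for $I$ a complement of $Q'$ in a free lattice.
\end{proof}

\section{Proof of Theorem \ref{t1.9}}

In this section $K/k$ is a Galois extension with group $G$.

\begin{lemma}\label{l4.1}
If $J$ is an invertible $G$-lattice, then $K(J)^G$ is $\omega$-rational over $k$.
\end{lemma}

\begin{proof}
Choose $I$ such that $P=J\oplus I$ is a non-zero permutation lattice. Let
$J_1,J_2,\ldots$ be copies of $J$, let $I_1,I_2,\ldots$ be copies of $I$, and put
\[
N=J_1\oplus I_1\oplus J_2\oplus I_2\oplus\cdots .
\]
The group $G$ acts on the quotient field $K(N)$ of $K[N]$. We compute $K(N)^G$ in
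two ways. For $r\ge 0$ define
\begin{align*}
N_r&=(J_1\oplus I_1)\oplus\cdots\oplus(J_r\oplus I_r),\\
N'_r&=J_1\oplus(I_1\oplus J_2)\oplus\cdots\oplus(I_r\oplus J_{r+1}).
\end{align*}
Both sequences increase to $N$. Therefore
\[
K(N)^G=\bigcup_r K(N_r)^G=\bigcup_r K(N'_r)^G .
\]
Now $N_{r+1}\simeq N_r\oplus P$ and $N'_{r+1}\simeq N'_r\oplus P$, compatibly with
the inclusions. By Lemma \ref{l3.1}, every step in either tower of fixed fields is
a rational extension of positive transcendence degree. Collecting the generators
of the successive steps, we find from the first tower that $K(N)^G\simeq k_\infty$,
and from the second that $K(N)^G\simeq (K(J)^G)_\infty$.
\end{proof}

Let $\mathcal{C}$ be the additive category whose objects are the flabby
$G$-lattices, and whose morphisms are the $\Z[G]$-homomorphisms modulo those which
factor through a permutation lattice.

\begin{lemma}\label{l4.2}
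Two flabby lattices $F$, $F'$ are isomorphic in $\mathcal{C}$ if and only if
$[F']=[F]+[I]$ for some invertible lattice $I$.
\end{lemma}

\begin{proof}
Invertible lattices are zero objects of $\mathcal{C}$, which gives one direction.

Conversely, let $a:F\to F'$ and $b:F'\to F$ be inverse to each other in
$\mathcal{C}$. Write $1_F-ba=c'c$, where $c:F\to Q$ and $c':Q\to F$ with $Q$ a
permutation lattice. The map $u=(a,c):F\to F'\oplus Q$ has the left inverse
$v=(b,c')$. So $F'\oplus Q\simeq F\oplus I$, where $I$ is the image of the
idempotent
\[
1-uv=\begin{pmatrix}1-ab&-ac'\\ -cb&1-cc'\end{pmatrix}.
\]
All four entries factor through permutation lattices. Hence so does the identity
of $I$, i.e.\ $I$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.9}]
Step 1. Suppose that $[M']^{\fl}=[M]^{\fl}+[I]$ with $I$ invertible. Choose $J$
such that $I\oplus J$ is a permutation lattice. Then
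$[M\oplus J]^{\fl}=[M']^{\fl}$, so $K(M')^G$ is stably isomorphic to
$K(M\oplus J)^G$ by Theorem \ref{t3.2} (2). Apply Lemma \ref{l4.1} to the Galois
extension $K(M)/K(M)^G$. It shows that $K(M\oplus J)^G$ is $\omega$-rational over
$K(M)^G$. By Proposition \ref{p1.2} (2), $K(M')^G$ and $K(M)^G$ are
$\omega$-isomorphic over $k$.

\medskip
Step 2. We attach a $\Z[G]$-module to the field $(K(M)^G)_\infty$. We have
$K\otimes_k (K(M)^G)_\infty=K(M)_\infty$, with $G$ fixing the variables $t_i$. So
\[
U=K(M)_\infty^{\times}/K^{\times}
\]
depends only on the $k$-isomorphism class of $(K(M)^G)_\infty$.

The ring $K[M][t_1,t_2,\ldots]$ is a unique factorization domain, stable under $G$,
with unit group $K^\times\times M$. Factorization gives an exact sequence
\[
0\to M\to U\to D\to 0,
\]
where $D$ is the permutation module on the non-zero principal prime ideals.

Take $0\to M\to P\to F\to 0$ as in Theorem \ref{t3.2} (1), and let $X$ be the
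push-out of $M\to U$ and $M\to P$. We get exact sequences
\[
0\to P\to X\to D\to 0,\qquad 0\to U\to X\to F\to 0 .
\]
Writing $D=\bigoplus_i\Z[G/G_i]$, we have
$\Ext^1_{\Z[G]}(D,P)=\prod_i H^1(G_i,P)=0$. Thus $X\simeq P\oplus D$ is a
permutation module.

\medskip
Step 3. Suppose that $K(M)^G$ and $K(M')^G$ are $\omega$-isomorphic. Step 2 gives
exact sequences
\[
0\to U\to X\to F\to 0,\qquad 0\to U\to X'\to F'\to 0
\]
with the same $U$, where $X$, $X'$ are permutation modules, $[F]=[M]^{\fl}$ and
$[F']=[M']^{\fl}$. The push-out of $U\to X$ and $U\to X'$ is an extension of $F'$
by $X$, and also an extension of $F$ by $X'$. The lattices $F$, $F'$ are finitely
generated over the noetherian ring $\Z[G]$, so $\Ext^1(F,-)$ and $\Ext^1(F',-)$
commute with direct sums. As $F$ and $F'$ are flabby, both extensions split. We
obtain an isomorphism
\[
\theta:F\oplus X'\longrightarrow F'\oplus X .
\]
Let $a:F\to F'$ and $b:F'\to F$ be the components of $\theta$ and $\theta^{-1}$.
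Then $1_F-ba$ factors through $X$. The image of $F$ in $X$ is contained in the
span of finitely many orbits of basis elements, so $1_F-ba$ factors through a
permutation lattice. The same is true of $1_{F'}-ab$. Hence $F\simeq F'$ in
$\mathcal{C}$, and Lemma \ref{l4.2} completes the proof of (1).

\medskip
Step 4. Comparing $M$ with the zero lattice in (1), we get the first assertion
of (2). The second one now follows from Theorem \ref{t3.2} (2).
\end{proof}

\begin{prop}\label{p4.3}
Let $T$, $T'$, $S$ be algebraic $k$-tori and let $r\ge 1$. Suppose that the
function fields of $T^r\times S$ and $(T')^r\times S$ are $\omega$-isomorphic over
$k$. Then so are the function fields of $T$ and $T'$.
\end{prop}

\begin{proof}
Choose a Galois extension $K/k$ with group $G$ splitting the three tori. Let $F$,
$F'$, $F''$ represent the flabby classes of their character lattices. By Theorem
\ref{t1.9} and Lemma \ref{l4.2}, $F^{r}\oplus F''\simeq (F')^{r}\oplus F''$ in
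$\mathcal{C}$.

Multiplication by $|G|$ on a lattice $N$ factors through the free lattice
$\Z[G]\otimes_{\Z}N$. So all Hom-groups of $\mathcal{C}$ are finite. Consequently,
in the idempotent completion of $\mathcal{C}$ every object is a finite sum of
objects with local endomorphism rings, and the Krull--Schmidt theorem holds.
Comparing multiplicities, we find $F\simeq F'$ there, and hence in the full
subcategory $\mathcal{C}$. Apply Lemma \ref{l4.2} and Theorem \ref{t1.9} again.
\end{proof}

\begin{example}\label{e4.4}
Proposition \ref{p4.3} is false for stable isomorphism. The field $\Q(C_{47})$ is
the function field of a torus $T$ which is not stably rational. The obstruction
is additive and lies in a finite sum of ideal class groups \cite{Le}, so some
power of $T$ is stably rational.
\end{example}

\section{Applications of Theorem \ref{t1.9}}

The following fact goes back to Taunt \cite{Ta}. We include a proof.

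\begin{lemma}\label{l5.1}
Let $G\ne\{1\}$ be a solvable group with abelian Sylow subgroups. Then
$G=A\rtimes H$, where $A$ is a non-trivial abelian $p$-group for some prime $p$.
\end{lemma}

\begin{proof}
This is clear if $G$ is abelian. Otherwise let $D$ be the last non-trivial term of
the derived series and $N$ the term before it, so that $D=[N,N]$ is abelian. Choose
a prime $p$ dividing $|D|$ and write $D=A\times D'$, where $A$ is the $p$-part.
Both $A$ and $D'$ are normal in $G$. Let $Q$ be a Hall $p'$-subgroup of $N$. It
contains $D'$. The group $QA=QD$ is the inverse image of the $p'$-part of $N/D$, so
it is normal in $G$. Hence $[A,Q]=[A,QA]$ is normal in $G$.

Consider $\bar N=N/[A,Q]D'$. Its $p$-Sylow subgroup $\bar P$ is abelian, and it is
normal because it contains $\bar A=[\bar N,\bar N]$. The $p'$-group $Q$ acts
trivially on $\bar A$ and on $\bar P/\bar A$, hence on $\bar P$. Moreover $Q/D'$ is
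abelian. Thus $\bar N$ is abelian, which means that $A=[A,Q]$. Since
$A=[A,Q]\times C_A(Q)$, we get $C_A(Q)=\{1\}$.

Put $H=N_G(Q)$. The Hall $p'$-subgroups of $QA$ are conjugate, so $G=AH$ by the
Frattini argument. Finally $A\cap H=C_A(Q)=\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.10}]
By Example \ref{e1.5} it suffices to study the $\omega$-rationality of $k(G)$. By
Lemma \ref{l3.1}, $k(G)$ is stably isomorphic to the field of invariants of any
faithful representation of $G$ over $k$.

\medskip
{\it Case 1.} Assume (i).

We argue by induction on $|G|$. Write $G=A\rtimes H$ as in Lemma \ref{l5.1}. The
group $H$ satisfies (i) also, so $k(H)$ is $\omega$-rational over $k$.

Let $V=\bigoplus_{a\in A}k\cdot x_a$, on which $A$ acts by translation and $H$ by
conjugation. Let $W$ be the regular representation of $H=G/A$. Then $V\oplus W$ is
a faithful representation of $G$. Let $\zeta$ be a root of unity whose order is
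the exponent of $A$. The group $\Gamma=\Gal(k(\zeta)/k)$ is cyclic: this is
automatic if $p$ is odd, and follows from the hypothesis if $p=2$. The group
$\Pi=\Gamma\times H$ acts faithfully on $K=k(\zeta)(W)$, and $K^{\Pi}=k(H)$.

For $\chi\in\hat A=\Hom(A,\langle\zeta\rangle)$ define
$y_\chi=\sum_{a\in A}\chi(a)^{-1}x_a$. Then $a\cdot y_\chi=\chi(a)y_\chi$, and $\Pi$
permutes the $y_\chi$ through its action on $\hat A$. The $A$-invariant monomials
in the $y_\chi$ form the $\Pi$-lattice
\[
M=\Ker\bigl(\Z[\hat A]\to\hat A\bigr),
\]
where $\Z[\hat A]$ is the permutation lattice with basis $\hat A$. Hence
$k(V\oplus W)^G=K(M)^{\Pi}$.

We claim that $[M]^{\fl}$ is invertible. By Theorem \ref{t3.2} (3) we may restrict
to an $\ell$-Sylow subgroup $\Pi_\ell=\Gamma_\ell\times H_\ell$. If $\ell\ne p$, then
$M$ has index $|A|$, prime to $\ell$, in a permutation lattice, and Lemma
\ref{l3.3} applies. Let $\ell=p$. The $p$-Sylow subgroup $AH_p$ of $G$ is abelian,
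so $H_p$ acts trivially on $M$. Thus $\Pi_p$ acts on $M$ through the cyclic group
$\Gamma_p$. By Theorem \ref{t3.2} (4), $M$ embeds in a permutation
$\Gamma_p$-lattice with invertible quotient, and the same sequence serves for
$\Pi_p$. This proves the claim.

By Theorem \ref{t1.9}, $k(V\oplus W)^G$ is $\omega$-rational over $k(H)$. By
Proposition \ref{p1.2} (2), it is $\omega$-rational over $k$.

\medskip
{\it Case 2.} Assume (ii).

Let $A$ be an abelian normal subgroup with $C=G/A$ cyclic of order $m$. Let $G$ act
on $W=k\cdot w$ through a faithful character of $C$, and put $K=k(w)$. The regular
representation $V$ of $G$ is a sum of representations induced from characters of
$A$. So it has a basis of eigenvectors for $A$ which $G$ permutes up to scalars.
The $A$-invariant monomials in this basis generate $k(V\oplus W)^A$ over $K$.
Together with $K^\times$ they generate a $\Z[C]$-module $M_\alpha$ with an exact
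sequence
\[
1\to K^\times\to M_\alpha\to M\to 0,
\]
where $M$ is a $C$-lattice.

The field $K^C=k(w^m)$ is a $C_1$-field by Tsen's theorem. Hence $K^\times$ is a
cohomologically trivial $C$-module, and so is $\Hom(M,K^\times)$
\cite[Chapters IX, X]{Se}. The sequence therefore splits, and
$k(V\oplus W)^G\simeq K(M)^C$. By Theorem \ref{t3.2} (4) and Theorem \ref{t1.9},
this field is $\omega$-rational over $k(w^m)$, hence over $k$.

\medskip
Finally let $G$ be abelian and $k$ infinite. If $k(G)$ is $\omega$-rational, it is
retract rational by Proposition \ref{p1.2} (4). If it is retract rational, then
(i) holds by Theorem \ref{t1.6} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.11}]
(1) Let $E=K(x_g:g\in G)$, with $G$ acting on $K$ as given and on the variables by
translation. Then $G$ is faithful on $E$. By Lemma \ref{l3.1}, $E(M)^G$ is rational
over $K(M)^G$, and $E(M')^G$ is rational over $K(M')^G$. By Lemma \ref{l3.3} and
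Theorem \ref{t1.9} (1), $E(M)^G$ and $E(M')^G$ are $\omega$-isomorphic over $E^G$,
and therefore over $k$.

(2) Take $K=k$ in the above, so that $E^G=k(G)$. The class $[M]^{\fl}$ is
invertible by Theorem \ref{t3.2} (4). So $E(M)^G$ is $\omega$-rational over $k(G)$,
and $k(M)^G$ is $\omega$-isomorphic to $k(G)$.

A group with cyclic Sylow subgroups is solvable, and by Burnside's theorem it has
the form $N\rtimes C_{2^e}$. If $k(\zeta_{2^e})/k$ is cyclic, then $k(G)$ is
$\omega$-rational by Theorem \ref{t1.10}. If it is not cyclic, then $k$ is infinite
and $k(G)$ is not retract rational by Theorem \ref{t1.6}. In that case $k(G)$ is
not $\omega$-rational, by Proposition \ref{p1.2} (4).
\end{proof}

\section{Proof of Theorem \ref{t1.8}}

Let $U_n=\bigoplus_{1\le i\le n}\Z\cdot e_i$ be the natural permutation lattice of
$S_n$, and let $A_{n-1}\subset U_n$ be the sublattice of vectors with coordinate
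sum zero. Define an $S_n$-lattice $N_n$ by the exact sequence
\begin{equation}\label{eq6.1}
0\to N_n\to U_n\otimes U_n\to A_{n-1}\to 0,\qquad e_i\otimes e_j\mapsto e_i-e_j .
\end{equation}

\begin{theorem}[Procesi \cite{Pr}, Formanek \cite{Fo1}]\label{t6.1}
For any field $k$, $Z_n$ is $k$-isomorphic to $k(U_n\oplus N_n)^{S_n}$.
\end{theorem}

The next lemma is due to Katsylo \cite{Kat} and Schofield \cite{Sc}. We give a proof
which is valid over every field.

\begin{lemma}\label{l6.2}
If $a$ and $b$ are coprime, then $Z_{ab}$ is stably isomorphic over $k$ to the free
composite $Z_aZ_b$.
\end{lemma}

\begin{proof}
Embed $\mathcal{H}=PGL_a\times PGL_b$ in $PGL_{ab}$ by the tensor product. Let
$V_n$ be the space of pairs of $n\times n$ matrices. The pairs which generate the
full matrix algebra form a dense open subset, which is a $PGL_n$-torsor over a
variety with function field $Z_n$. By the no-name lemma for algebraic groups
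\cite{CTS3}, the function field $L$ of $V_{ab}/\mathcal{H}$ is stably isomorphic to
that of $(V_a\oplus V_b)/\mathcal{H}$, which is $Z_aZ_b$. It remains to show that
$L$ is stably rational over $Z_{ab}$.

Let $\mathcal{P}$ be the generic $PGL_{ab}$-torsor over $Z_{ab}$, and let $D$ be the
corresponding central simple algebra. Then $L$ is the function field of
$Y=\mathcal{P}/\mathcal{H}$. By primary decomposition, $D\simeq B\otimes C$ with
$B$, $C$ of degrees $a$, $b$. Thus $Y$ has a $Z_{ab}$-point, and
\[
Y\simeq PGL_1(D)/\mathcal{H}',\qquad \mathcal{H}'=PGL_1(B)\times PGL_1(C).
\]
The generic fiber of $PGL_1(D)\to Y$ is an $\mathcal{H}'$-torsor over $L$ whose
extension to $PGL_1(D)$ is trivial. It corresponds to a pair of central simple
$L$-algebras $B'$, $C'$ of degrees $a$, $b$ with $B'\otimes C'\simeq B_L\otimes C_L$.
Since $a$ and $b$ are coprime, $B'\simeq B_L$ and $C'\simeq C_L$. So the torsor is
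trivial, and $Y\times\mathcal{H}'$ is birational to $PGL_1(D)$ over $Z_{ab}$. The
groups $PGL_1(B)$, $PGL_1(C)$, $PGL_1(D)$ are open subsets of projective spaces.
Hence $Y$ is stably rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.8}]
By Example \ref{e1.3} we have to show that $Z_n$ is $\omega$-rational over $k$.

\medskip
Step 1. Let $n=p$ be a prime. We check on Sylow subgroups that $[N_p]^{\fl}$ is
invertible. A $p$-Sylow subgroup of $S_p$ is cyclic, so Theorem \ref{t3.2} (4)
applies to it. For $\ell\ne p$, an $\ell$-Sylow subgroup fixes some index $j$,
because $\ell\nmid p$. It permutes the basis $\{e_i-e_j:i\ne j\}$ of $A_{p-1}$, so
\eqref{eq6.1} shows that the restricted flabby class is zero.

Put $K=k(U_p)$. The group $S_p$ is faithful on $K$, and $Z_p\simeq K(N_p)^{S_p}$ by
Theorem \ref{t6.1}. By Theorem \ref{t1.9} (2), this field is $\omega$-rational over
$K^{S_p}$. The latter is generated by the elementary symmetric functions, so it is
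$k$-rational. By Proposition \ref{p1.2}, $Z_p$ is $\omega$-rational over $k$.

\medskip
Step 2. In general $n=n_1\cdots n_r$, where the $n_i$ are pairwise coprime and each
$n_i$ is a prime or is at most $4$. Each $Z_{n_i}$ is $\omega$-rational, by Step 1
or by Theorem \ref{t1.4} (1). By Lemma \ref{l6.2}, $Z_n$ is stably isomorphic to the
free composite of the $Z_{n_i}$. This composite is $\omega$-rational by Proposition
\ref{p1.2} (3).
\end{proof}

\end{document}
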